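\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem*{clm}{Claim}

\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\arrowprod}[2]{\left\langle \overrightarrow{#1}, \overrightarrow{#2} \right\rangle_\kappa}
\newcommand{\ip}[2]{\left\langle {#1}, {#2} \right\rangle}
\newcommand{\cangle}{\tilde{\angle}_\kappa}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{{\rm Supp}\,}
\newcommand{\conv}{\overline{{\rm conv}}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\hat{X}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\tw}{\tilde{w}}

\title[A short proof of Yokota's rigidity theorem]{A short proof of Yokota's rigidity theorem in Alexandrov spaces}
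\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Alexandrov space, Lang--Schroeder--Sturm inequality, rigidity, copositive kernel}
\subjclass[2020]{53C23 (primary), 53C24 (secondary)}

\begin{document}

\begin{abstract}
Yokota proved that equality in the Lang--Schroeder--Sturm inequality forces the
convex hull of the points involved to be isometric to a convex subset of the model
space. We give a short proof of this theorem in its full generality: for any lower
curvature bound, for measures with finite first moment, and for spaces which need
not be finite dimensional, locally compact or geodesic. The proof works directly
with distances and makes no use of tangent cones.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns Alexandrov spaces with curvature $\ge\kappa$, where $\kappa\in\R$.
Distances in such a space obey a quadratic inequality due to
Lang--Schroeder~\cite{LS} and Sturm~\cite{St}, whose equality case was determined by
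Yokota~\cite{Yo}. Informally, his theorem says:
\begin{quotation}
Points which realize the equality span a piece of the model space.
\end{quotation}
The precise statement is Theorem~\ref{thm:A} below, and our aim is to prove it simply.

The model space $M_\kappa$ is the separable infinite dimensional sphere, Hilbert space
or hyperbolic space of constant curvature $\kappa$. Its diameter is denoted by $\varpi$,
so that $\varpi=\pi/\sqrt\kappa$ for $\kappa>0$ and $\varpi=\infty$ otherwise. In any
metric space we write
$$[x,y] := \{w \mid d(x,w)+d(w,y)=d(x,y)\},\qquad (x,y):=[x,y]\setminus\{x,y\},$$
and $[x,Y]:=\bigcup_{y\in Y}[x,y]$.

Yokota's proof takes place in the space of directions at the base point. Starting
from Plaut's theorem on the abundance of geodesics, he shows that this space has
curvature $\ge1$, constructs antipodal directions from approximate sums of tangent
vectors, and proves a rigidity lemma for hinges. Le~Gouic~\cite{LG} follows the same
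method to prove a companion statement about tangent cones.

Shorter arguments have since appeared for parts of the theorem, for $\kappa=0$ and
finitely many points. Lebedeva--Petrunin~\cite[Section~4]{LP} embed an extremal array,
without its hull, by means of the $(1+n)$-point comparison of~\cite{AKP1}.
Lebedeva~\cite[Lemma~2.1]{Le} fills in a flat polyhedron in a finite dimensional
space, once the directions to its vertices are known to lie in a flat subcone and
to form angles equal to the comparison angles (cf.\ also~\cite{AKP2}). Her argument
rests on the gradient exponential map and the generalized Kirszbraun theorem. We know
of no proof of the whole theorem other than the original one.

The proof given here needs none of these tools. It consists in applying the
inequality twice. First, the inequality says that a certain kernel is
\textit{copositive}, i.e., non-negative on non-negative weights. Such a kernel is
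positive semi-definite on the support of any of its zeros, and this embeds the given
points into $M_\kappa$ (Lemma~\ref{lem:embed}). Second, adjoining two more points to
the inequality bounds their distance from \textit{above} by the model distance
(Lemma~\ref{lem:key}). This bound is opposite to the triangle comparison. It yields
at once the uniqueness of the geodesics we need, their existence, and the extension
of the embedding to them. The only facts we quote from Alexandrov geometry are the
three basic ones in Proposition~\ref{prop:basic}; even the Lang--Schroeder--Sturm
inequality is proved here.

Several ideas are borrowed. The plan of embedding by a positive semi-definite kernel
and then adding segments that start away from the boundary is Yokota's. The fact
about copositive kernels is due to Diananda~\cite{Di} in the case of matrices. Our
proof of the inequality adapts the induction of~\cite{LS}, and random sampling is
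used to pass to measures as in~\cite{LG}. Extending a maximal map by one point is
familiar from proofs of Kirszbraun's theorem, and deducing the existence of a geodesic
from its uniqueness in an ultrapower is a known device (cf.~\cite{AKP2}).

Sections~\ref{sect:2} and~\ref{sect:3} contain the definitions and the comparison
inequalities, and Section~\ref{sect:4} states the theorem. We prove the two lemmas in
Section~\ref{sect:5} and finish the proof in Section~\ref{sect:6}. General references
on Alexandrov spaces are \cite{BGP} and~\cite{AKP2}.

\section{Definitions}\label{sect:2}
Let $x,y,z$ be points of a metric space such that $d(x,y)$ and $d(x,z)$ lie in
$(0,\varpi)$ and the perimeter $d(x,y)+d(y,z)+d(z,x)$ is at most $2\varpi$. The
\textit{comparison angle} $\cangle(x;y,z)\in[0,\pi]$ is the angle at $\tx$ of a
triangle $\tx\ty\tz$ in $M_\kappa$ with the same side lengths. By the law of cosines,
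it is continuous in the three distances and strictly increasing in $d(y,z)$.

\begin{defi}
An \textit{Alexandrov space with curvature $\ge\kappa$} is a complete length space
$(X,d)$ in which
$$\cangle(x;y,z)+\cangle(x;z,w)+\cangle(x;w,y)\le2\pi$$
whenever $x,y,z,w$ are distinct and any three of them have perimeter $<2\varpi$.
\end{defi}

The \textit{inner product} at $p\in X$ is
$$\arrowprod{px}{py} := d(p,x)\,d(p,y)\cos\cangle(p;x,y).$$
It is $0$ if $x=p$ or $y=p$, and $+\infty$ in the remaining cases where the angle is
undefined. (In~\cite{Yo} the angle is also left undefined when the perimeter equals
$2\varpi$. Our convention can only weaken the hypothesis of Theorem~\ref{thm:A}.)

We write $P_1(X)$ for the set of Borel probability measures $\mu$ on $X$ which have
finite first moment and are concentrated on a separable support $\supp\mu$.

\begin{defi}\label{def:conv}
A subset $E$ of a metric space is \textit{convex} if, whenever two points of $E$ are
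joined by a \textit{unique} (minimizing) geodesic of the space, this geodesic lies in
$E$. The \textit{convex hull} of a subset $D$ is the smallest convex set containing
$D$, and $\conv D$ is its closure.
\end{defi}

The convex hull is obtained from $D$ by repeatedly adjoining unique geodesics, so
this agrees with the definition in~\cite{Yo}. In $M_\kappa$, a geodesic is unique
exactly when its length is $<\varpi$, and it then depends continuously on its end
points. Hence the closure of a convex subset of $M_\kappa$ is convex.

Finally, fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$. The
\textit{ultrapower} $\hX$ of $X$ consists of the bounded sequences in $X$, with the
distance $\lim_\omega d(x^k,y^k)$, where sequences at distance $0$ are identified. It
contains $X$ as the set of constant sequences.

\section{Properties of Alexandrov spaces}\label{sect:3}
Let $S$ be the solution of $S''+\kappa S=0$ with $S(0)=0$ and $S'(0)=1$, and put
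$\rho(r):=\int_0^r S$. Since $S>0$ on $(0,\varpi)$, the function $\rho$ is strictly
increasing up to $\varpi$. The following facts are standard; see
\cite[Section~2]{AKP1} for (1), and \cite[\S\S2--3]{BGP} or \cite[Chapter~8]{AKP2}
for (2) and~(3).

\begin{prop}\label{prop:basic}
Let $X$ be an Alexandrov space with curvature $\ge\kappa$.
\begin{enumerate}
\item
$\hX$ is a geodesic Alexandrov space with curvature $\ge\kappa$.
\item
Every triple in $X$, and hence in $\hX$, has perimeter $\le2\varpi$, unless
$\kappa>0$ and $X$ is an interval of (possibly infinite) length $>\varpi$ or a circle
of length $>2\varpi$. We call these spaces \emph{exceptional}.
\item{\normalfont (Triangle comparison)}
Suppose that $X$ is not exceptional. Let $x,y,z,w\in\hX$ with $w\in(x,y)$ and
$d(x,y)<\varpi$, and put $s:=d(x,w)$ and $t:=d(w,y)$. Then
\begin{align*}
S(s+t)\,\rho(d(z,w)) \ge{}& S(t)\bigl[\rho(d(z,x))-\rho(s)\bigr]\\
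&+S(s)\bigl[\rho(d(z,y))-\rho(t)\bigr].
\end{align*}
For four such points of $M_\kappa$, equality holds.
\end{enumerate}
\end{prop}

Part (3) is the usual lower bound for $d(z,w)$ by the model distance, written out.
It is often stated only for triples $x,y,z$ of perimeter $<2\varpi$. The limiting case
follows by using a smaller curvature bound and letting it tend to $\kappa$.

For the rest of this section, $X$ is not exceptional. The law of cosines turns (3)
into either of the familiar inequalities
\begin{equation}\label{ineq:angles}
\cangle(x;w,z)\ge\cangle(x;y,z),\qquad \cangle(w;x,z)+\cangle(w;y,z)\le\pi,
\end{equation}
whenever the angles are defined. We shall need one more form. Let
$\tx,\tw,\ty\in M_\kappa$ have the same mutual distances as $x,w,y$, let
$\tz\in M_\kappa$ be arbitrary, and put $e(u):=\rho(d(z,u))-\rho(d(\tz,\tilde u))$ for
$u=x,w,y$. Subtracting the model equality from (3), we obtain
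\begin{equation}\label{ineq:concave}
S(s+t)\,e(w)\ge S(t)\,e(x)+S(s)\,e(y),
\end{equation}
where all three coefficients are positive.

The next lemma lets us return from $\hX$ to $X$.

\begin{lem}\label{lem:ultra}
Let $x,y\in X$, and let $s,t>0$ satisfy $s+t=d(x,y)$. If there is only one point
$w\in\hX$ with $d(x,w)=s$ and $d(w,y)=t$, then $w\in X$.
\end{lem}

\begin{proof}
As $X$ is a length space, there are $w^k\in X$ with $d(x,w^k)\to s$ and
$d(w^k,y)\to t$. Every subsequence of $\{w^k\}$ represents $w$. If $\{w^k\}$ were not
Cauchy, two subsequences would stay a definite distance apart term by term, and so
would represent different points. Thus $\{w^k\}$ converges in $X$, and its limit
is~$w$.
\end{proof}

Fix $p\in X$, and put
$$U:=\{x\in\hX \mid 0<d(p,x)<\varpi\},\qquad c(x,y):=\cos\cangle(p;x,y).$$
The kernel $c$ is bounded and continuous on $U\times U$, and $c(x,x)=1$.

\begin{prop}[Lang--Schroeder~\cite{LS}, Sturm~\cite{St}]\label{prop:LSS}
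For any $x_1,\dots,x_n\in U$ and $\lambda_1,\dots,\lambda_n\ge0$,
\begin{equation}\label{ineq:LSS}
\sum_{i,j}\lambda_i\lambda_j\,c(x_i,x_j)\ge0.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $n$, the case $n\le1$ being trivial, and may assume that all
$\lambda_i$ are positive. We merge $x_1$ and $x_2$ by taking a short step towards each
in turn. For small $\eps>0$, choose in $\hX$ a point $q\in(p,x_1)$ with
$d(p,q)=\eps\lambda_1$, and then $w\in(q,x_2)$ with $d(q,w)=\eps\lambda_2$. Put
$\lambda:=d(p,w)/\eps$. For each $j$, the first inequality of~\eqref{ineq:angles} gives
$c(q,x_j)\le c(x_1,x_j)$ and, as $\eps\to0$,
\begin{equation}\label{ineq:step}
\cos\cangle(q;w,x_j)\le\cos\cangle(q;x_2,x_j)=c(x_2,x_j)+o(1).
\end{equation}

For distinct $u,v\in\{p,q,w\}$, the law of cosines shows that
$$d(u,x_j)-d(v,x_j)=d(u,v)\cos\cangle(u;v,x_j)+o(\eps).$$
The left side for the move from $p$ to $w$ is the sum of those for the moves from $p$
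to $q$ and from $q$ to $w$. Therefore
$$\lambda\,c(w,x_j)\le\lambda_1c(x_1,x_j)+\lambda_2c(x_2,x_j)+o(1),$$
where $\lambda\,c(w,x_j)$ is read as $0$ if $w=p$. Next, the law of cosines, the second
inequality of~\eqref{ineq:angles}, and~\eqref{ineq:step} with $j=1$ give in turn
\begin{align*}
\lambda^2
&=\lambda_1^2+\lambda_2^2-2\lambda_1\lambda_2\cos\cangle(q;w,p)+o(1)\\
&\le\lambda_1^2+\lambda_2^2+2\lambda_1\lambda_2\cos\cangle(q;w,x_1)+o(1)\\
&\le\lambda_1^2+\lambda_2^2+2\lambda_1\lambda_2\,c(x_1,x_2)+o(1).
\end{align*}
So the sum in~\eqref{ineq:LSS} increases by at most $o(1)$ when $x_1$ and $x_2$ are
replaced with the single point $w$ of weight $\lambda$ (or are deleted, if $w=p$). The
new sum is non-negative by induction, and we let $\eps\to0$.
\end{proof}

\section{Statement of the main theorem}\label{sect:4}

\begin{mthm}[Yokota~\cite{Yo}]\label{thm:A}
Let $X$ be an Alexandrov space with curvature $\ge\kappa$, and let $p\in X$ and
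$\mu\in P_1(X)$ satisfy
\begin{equation}\label{assume:A}
\int_X\int_X\arrowprod{px}{py}\,d\mu(x)\,d\mu(y)=0.
\end{equation}
Put $Y:=\{y\in\supp\mu \mid d(p,y)<\varpi\}$. Then there is an isometric embedding
$F:[p,Y]\to M_\kappa$ which extends to an isometry from $\conv[p,Y]$ onto
$\conv F([p,Y])$.
\end{mthm}

For finitely supported $\mu$, this is the equality case of~\eqref{ineq:LSS}.

We dispose of the degenerate cases here. By~\eqref{assume:A}, the integrand is finite
almost everywhere. Hence $\mu(Y)=1$, and $p,x,y$ have perimeter $\le2\varpi$ for all
$x,y\in Y$. If $X$ is exceptional, it follows that $d(p,x)+d(p,y)\le\varpi$ whenever
$x,y\in Y$ lie on opposite sides of $p$. Then $[p,Y]$ is an arc of length $\le\varpi$.
It embeds isometrically into a geodesic of $M_\kappa$, and on both sides $\conv$ is
just the closure. The theorem is also trivial if $Y=\{p\}$.

From now on we assume~\eqref{assume:A}, that $X$ is not exceptional, and that
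$Y^*:=Y\setminus\{p\}$ is non-empty.

\section{Preliminaries}\label{sect:5}

\begin{lem}\label{lem:embed}
There are a separable Hilbert space $\HH$ and unit vectors $\xi_y\in\HH$, $y\in Y^*$,
such that $\ip{\xi_x}{\xi_y}=c(x,y)$ for all $x,y\in Y^*$, and the finite sums
$\sum_i\lambda_i\xi_{y_i}$ with $\lambda_i\ge0$ are dense in $\HH$.
\end{lem}

\begin{proof}
For a finite signed measure $\sigma$ on $Y^*$, put $Q(\sigma):=\iint c\,d\sigma\,d\sigma$.
If $\sigma$ is a probability measure, integrating $\sum_{i,j}c(x_i,x_j)\ge0$ against
$\sigma^{\otimes n}$ gives $n+n(n-1)Q(\sigma)\ge0$ for all $n$. Thus $Q\ge0$ on
non-negative measures.

The finite measure $\nu:=d(p,\cdot)\,\mu$ on $Y^*$ has full support, and $Q(\nu)=0$
by~\eqref{assume:A}. For any Borel function $f$ with $|f|\le1$, we get
$$2Q(f\nu)=Q((1+f)\nu)+Q((1-f)\nu)\ge0.$$
By scaling, $Q(f\nu)\ge0$ for all bounded $f$. Given finitely many $y_i\in Y^*$ and
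\textit{real} numbers $\lambda_i$, take $f:=\sum_i\lambda_i\mathbf{1}_{B_i}/\nu(B_i)$,
where $B_i$ is a small ball about $y_i$. Shrinking the balls yields
$\sum_{i,j}\lambda_i\lambda_jc(y_i,y_j)\ge0$.

So $c$ is positive semi-definite on $Y^*$. It is therefore the Gram kernel of a family
of unit vectors $\xi_y$ spanning a dense subspace of a Hilbert space $\HH$. The map
$y\mapsto\xi_y$ is continuous, so $\HH$ is separable, and
$$\left\|\int\xi_y\,d\nu(y)\right\|^2=Q(\nu)=0.$$
If the non-negative combinations of the $\xi_y$ were not dense, the separation theorem
would give $v\ne0$ with $\ip{v}{\xi_y}\ge0$ for all $y\in Y^*$. This continuous function
of $y$ has $\nu$-integral zero and hence vanishes identically. That forces $v=0$, a
contradiction.
\end{proof}

Fix $\tp\in M_\kappa$ and regard $\HH$ as a closed subspace of the tangent space of
$M_\kappa$ at $\tp$. Then $M:=\exp_{\tp}\HH$ is a closed convex subset of $M_\kappa$. Put
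$$\ty:=\exp_{\tp}\bigl(d(p,y)\,\xi_y\bigr)\quad\text{for } y\in Y^*.$$
By the law of cosines, $y\mapsto\ty$ is an isometric embedding of $Y\cup\{p\}$ into $M$.

Call a pair $(x,\tx)\in\hX\times M$ \textit{admissible} if
$$d(x,p)=d(\tx,\tp)\qquad\text{and}\qquad d(x,y)\ge d(\tx,\ty)\ \text{ for all } y\in Y.$$
The following lemma is the key to the proof.

\begin{lem}\label{lem:key}
If $(x,\tx)$ and $(z,\tz)$ are admissible, then $d(x,z)\le d(\tx,\tz)$.
\end{lem}

\begin{proof}
This is clear if $x=p$. If $d(p,x)=\varpi$, the perimeter bound gives
$d(x,z)\le\varpi-d(p,z)=d(\tx,\tz)$. By symmetry, we may therefore assume that
$x,z\in U$.

Let $\eta,\zeta\in\HH$ be the unit vectors at $\tp$ pointing to $\tx,\tz$.
Admissibility implies that $c(x,y)\le\ip{\eta}{\xi_y}$ and $c(z,y)\le\ip{\zeta}{\xi_y}$
for all $y\in Y^*$. Take any $v=\sum_{i=1}^n\lambda_i\xi_{y_i}$ with $\lambda_i\ge0$,
and apply~\eqref{ineq:LSS} to the points $x,z,y_1,\dots,y_n$ with the weights
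$1,1,\lambda_1,\dots,\lambda_n$. This gives
$$0\le2+2c(x,z)+2\ip{\eta+\zeta}{v}+\|v\|^2.$$
By Lemma~\ref{lem:embed}, we can let $v\to-(\eta+\zeta)$, and obtain
$$0\le2+2c(x,z)-\|\eta+\zeta\|^2=2\bigl(c(x,z)-\ip{\eta}{\zeta}\bigr).$$
Thus $\cangle(p;x,z)\le\cangle(\tp;\tx,\tz)$, which is the assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sect:6}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Zorn's lemma, the embedding $y\mapsto\ty$ extends to a maximal isometric embedding
$$F:A\to M,\qquad Y\cup\{p\}\subset A\subset X.$$
Since $M$ is complete, maximality implies that $A$ is closed, and hence complete. For
every $a\in A$, the pair $(a,F(a))$ is admissible.

Say that a pair $(z,\tz)\in\hX\times M$ is \textit{dominating} if
$$d(z,a)\ge d(\tz,F(a))\quad\text{for all } a\in A,$$
and that it is \textit{tight at $a$} if equality holds for this $a$. A dominating pair
which is tight at $p$ is admissible. Let
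$$R:=\{x\in A\mid\text{every dominating pair tight at } x \text{ is tight at } p\}.$$
Trivially, $p\in R$.

\begin{clm}
Let $x\in R$ and $y\in A$ with $d(x,y)<\varpi$. Then $(x,y)\subset R$, and $F$ maps
$[x,y]$ onto $[F(x),F(y)]$. In particular, $[x,y]$ is the unique geodesic of $X$ joining
$x$ and $y$.
\end{clm}

Take $\tw\in(F(x),F(y))$. Since $\hX$ is geodesic, there is a point $w\in\hX$ with
$$d(x,w)=d(F(x),\tw)\qquad\text{and}\qquad d(w,y)=d(\tw,F(y)).$$
Every point of $(x,y)$ arises in this way, so it suffices to show that any such $w$
lies in $R$ and satisfies $F(w)=\tw$.

For $a\in A$, apply~\eqref{ineq:concave} with $(z,\tz):=(a,F(a))$. Here $e(x)=e(y)=0$,
and so $e(w)\ge0$. Thus $(w,\tw)$ is dominating. It is tight at $x\in R$, hence at $p$,
and is therefore admissible.

Now we use Lemma~\ref{lem:key} twice. Applied to two choices of $w$ for the same
$\tw$, it shows that they coincide, so $w\in X$ by Lemma~\ref{lem:ultra}. Applied to
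$(w,\tw)$ and $(a,F(a))$, it gives the inequality opposite to domination, so that
$$d(w,a)=d(\tw,F(a))\quad\text{for all } a\in A.$$
By maximality, $w\in A$ and $F(w)=\tw$.

Finally, let $(z,\tz)$ be a dominating pair which is tight at $w$. Then
in~\eqref{ineq:concave} we have $e(x),e(y)\ge0$ and $e(w)=0$, which forces $e(x)=0$. The
pair is thus tight at $x$, and hence at $p$. This shows that $w\in R$ and proves the
claim.

\medskip
The claim with $x=p$ shows that $[p,Y]\subset A$ and that $[p,Y]\cap R$ is dense in
$[p,Y]$. In particular, $F$ embeds $[p,Y]$ isometrically. Let $K$ be the convex hull of
$[p,Y]$ in $X$, and put $C:=\conv F([p,Y])$. It remains to check that $C\subset F(A)$
and $F^{-1}(C)=\overline{K}$.

By the claim and the convexity of $K$, the set $F(K\cap R)$ is convex in $M_\kappa$. Its
closure is convex and contains $F([p,Y])$, so it contains $C$. As $A$ is complete, this
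closure is $F(\overline{K\cap R})$. Hence $C\subset F(A)$ and
$F^{-1}(C)\subset\overline{K}$.

Conversely, any two points of $C$ are joined by a geodesic lying in $C$. For points at
distance $<\varpi$ this is convexity, and two antipodal points are joined through any
third point of the infinite set $C$. The isometric copy $F^{-1}(C)$ has the same
property, so it is convex in the sense of Definition~\ref{def:conv}. It is closed and
contains $[p,Y]$, and therefore contains $\overline{K}$.
\end{proof}

We end with an example which explains the role of $R$.

\begin{ex}
Let $\kappa=0$, and let $X$ consist of two copies of a solid Euclidean triangle glued
along their boundaries. Let $\mu$ be the uniform measure on the three vertices and $p$
the centroid of the upper face. Then~\eqref{assume:A} holds, and $A$ is the closed upper
face. Let $z$ be an interior point of the lower face and $z'$ its twin in the upper
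face. The pair $(z,F(z'))$ is dominating and tight at every boundary point, but not at
$p$. So $R$ contains no boundary point. Since $z\ne z'$, we also see that
Lemma~\ref{lem:key} would fail if the equality at $p$ were dropped from the definition
of an admissible pair.
\end{ex}

\end{document}
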